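\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{comments}[thm]{Comments}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\red}{\operatorname{red}}

\begin{document}

\title{Flat ascent of normality and its variants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar proved that normality, weak normality, seminormality and topological normality ascend along flat morphisms of Noetherian schemes with geometrically reduced fibers, provided that they hold for the geometric generic fibers. We give a simpler proof, which needs no completions, no depth computations and no finiteness theorem for normalizations. It rests on one lemma about writing an element of $M\otimes_RS$ over a small submodule of $M$. We also give direct proofs of his factorization and finiteness theorems.
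\end{abstract}

\maketitle

\begin{defn}\label{main.defn}
We use the notions of \cite[Defs.~1--3]{Kol}. A {\it pair} $Z\subset X$ consists of a Noetherian scheme and a closed, nowhere dense subset. Let $g:X'\to X$ be finite, with no associated point of $X'$ lying over $Z$. Call $g$ a {\it modification} centered at $Z$ if it is an isomorphism over $X\setminus Z$, and a {\it topological modification} if it is a universal homeomorphism there.

Each of the following 5 properties of a pair imposes a requirement on all of its {\it test morphisms}.
\begin{center}
\begin{tabular}{l|l|l}
 & test morphisms & requirement\\ \hline
N & modifications & isomorphism\\
WN & modifications that are univ.\ homeomorphisms & isomorphism\\
SN & those for WN that preserve residue fields & isomorphism\\
TN & modifications & univ.\ homeomorphism\\
STN & topological modifications & univ.\ homeomorphism
\end{tabular}
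\end{center}
The letters stand for normal, weakly normal, seminormal, topologically normal and strongly topologically normal. A scheme $X$ has one of these properties if all pairs $Z\subset X$ have it and, in cases N, WN and SN, its isolated points are reduced.
\end{defn}

Our aim is the following result, \cite[Thm.~37]{Kol}.

\begin{thm}\label{main.thm}
Let ${\mathbf P}$ be one of N, WN, SN, TN, STN. Suppose that $f:Y\to X$ is flat, $X$ and $Y$ are Noetherian, and all fibers of $f$ are geometrically reduced. If ${\mathbf P}$ holds for $X$ and for the geometric generic fibers of $f$, then it holds for $Y$.
\end{thm}

We deduce it from a version for pairs. Since a flat morphism sends generic points to generic points, it pulls back pairs to pairs.

\begin{thm}\label{pair.thm}
Let $Z\subset X$ be a pair satisfying ${\mathbf P}$. Let $f:Y\to X$ be flat, with $Y$ Noetherian and with geometrically reduced fibers over the points of $Z$. Then $f^{-1}(Z)\subset Y$ satisfies ${\mathbf P}$.
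\end{thm}

\begin{comments}\label{comms}
No single result of \cite{Kol} is designated as the main one. We take it to be Theorem \ref{main.thm}, which covers all 5 properties and removes the finiteness assumption on the normalization made in \cite{GT, Man}. We also obtain the following.
\begin{itemize}
\item The properties of a pair pass to the completion along $Z$ \cite[Cor.~17]{Kol}. This is a special case of Theorem \ref{pair.thm}.
\item Topological modifications can be factored, so TN equals STN \cite[Thm.~29]{Kol}; see Theorem \ref{factor.thm}.
\item Finiteness of the relative normalization can be checked punctually \cite[Thm.~19]{Kol}; see Theorem \ref{finite.thm}. This is not needed for Theorem \ref{main.thm}.
\end{itemize}
We use no result of \cite{Kol}. The textbook facts that we rely on are listed in (\ref{facts}).

(\ref{comms}.1) The only earlier proof of Theorem \ref{main.thm} in this generality that we know of is the original one. It reduces to local schemes, treats most points by a depth estimate, and passes to the completion by formal gluing. There it obtains a finite punctual normalization from Nagata's theorem on complete local rings and the coherence criterion \cite[IV.5.11.1]{EGA}, and then compares conductors. Here all of these steps are replaced by Lemma \ref{small.lem}, which applies to normalizations whether or not they are finite.

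(\ref{comms}.2) Several ingredients are old. The description of the seminormalization in (\ref{closures.defn}) is Traverso's \cite{Tra}, and that of the weak normalization is a fiberwise form of Manaresi's \cite{Man}. Base change theorems like Proposition \ref{bc.prop} appear in \cite[IV.6.14]{EGA} and \cite{Laz} for integral closures, and in \cite{GT} and \cite[Thm.~III.1]{Man} for the other two closures. What we offer is the short common proof. The module $F$ of Lemma \ref{small.lem} is a substitute for the content of Ohm and Rush \cite{OR}, and the graded ring $G$ below is used as in the theory of reductions of Northcott and Rees \cite{NR}.
\end{comments}

\section{Closures and base change}

\begin{defn}\label{closures.defn}
Let $\Gamma$ be an algebra over a ring $R$. We write $\Gamma/R$ for the cokernel of $R\to\Gamma$, and $A=A^{\rm n}$ for the integral closure of $R$ in $\Gamma$. For a prime $p\subset R$ set $D(p):=\red\bigl(A\otimes_Rk(p)\bigr)$, where $\red$ denotes the quotient by the nilradical. There are two $R$-linear maps from $A$ to $k(p)$-vector spaces,
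$$
\begin{array}{ll}
\delta^{\rm sn}_p:A\to V^{\rm sn}(p):=D(p)/k(p), & a\mapsto \bar a,\\[2pt]
\delta^{\rm wn}_p:A\to V^{\rm wn}(p):=\red\bigl(D(p)\otimes_{k(p)}D(p)\bigr), & a\mapsto \bar a\otimes 1-1\otimes \bar a.
\end{array}
$$
For $*\in\{{\rm sn},{\rm wn}\}$ put $A^*:=\bigcap_p\ker\delta^*_p$. Then $A^{\rm sn}\subset A^{\rm wn}\subset A^{\rm n}$ are $R$-subalgebras of $\Gamma$.

(\ref{closures.defn}.1) If $\delta^*_p(a)=0$, then there is a $t\in R\setminus p$ such that $\delta^*_{p'}(ta)=0$ for all primes $p'\supset p$. Indeed, clearing denominators gives $ta\in R+\sqrt{pA}$ in the first case and $t(a\otimes 1-1\otimes a)\in\sqrt{p(A\otimes_RA)}$ in the second.
\end{defn}

\begin{lem}\label{small.lem}
Let $R$ be Noetherian, $S$ a flat $R$-algebra, $M$ an $R$-module and $0\neq z\in M\otimes_RS$. There are a finite submodule $F\subset M$ with $z\in F\otimes_RS$, and a generic point $p$ of $\supp F$, with the following property.

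If $\delta$ is an $R$-linear map from $F$ to a $k(p)$-vector space and $(\delta\otimes 1)(z)=0$, then $\delta=0$.
\end{lem}

Proof. Consider the finite submodules $F\subset M$ with $z\in F\otimes_RS$. Choose a minimal set among their supports. It is not empty; let $p$ be one of its generic points. Among the submodules with this support, choose $F$ so that $F_p$ has the least length.

If $(\delta\otimes 1)(z)=0$, then $z\in(\ker\delta)\otimes_RS$ by flatness. The two minimal choices force $(\ker\delta)_p=F_p$. Since $\delta$ factors through $F_p$, it is zero. \qed

\begin{prop}\label{bc.prop}
Let $R\to S$ be a flat map of Noetherian rings and $\Gamma$ an $R$-algebra. Assume that $S(p):=S\otimes_Rk(p)$ is geometrically reduced over $k(p)$ for every $p\in\supp(\Gamma/R)$. Let $B^{\rm sn}\subset B^{\rm wn}\subset B^{\rm n}$ be the closures (\ref{closures.defn}) of $S$ in $\Gamma\otimes_RS$. Then
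$$
B^*=A^*\otimes_RS\quad\mbox{for } *\in\{{\rm n},{\rm wn},{\rm sn}\}.
$$
\end{prop}

Proof. We apply Lemma \ref{small.lem} first to $\Gamma/A$ and then to $A/A^*$. Both are subquotients of $\Gamma/R$, so $S(p)$ is geometrically reduced for the resulting primes $p$.

\medskip
{\it Integral closure.} Clearly $A\otimes_RS\subset B^{\rm n}$. Suppose that $z\in B^{\rm n}$ has nonzero image in $(\Gamma/A)\otimes_RS$, and let $F\subset\Gamma/A$ and $p$ be given by the lemma. Choose a finite submodule $E\subset\Gamma$ that contains $1$, has image $F$, and satisfies $z\in E\otimes_RS$. Let $E^d$ be the span of the $d$-fold products of elements of $E$, with $E^0=R\cdot 1$ and $E^{-1}=0$. Then
$$
G:=\bigoplus_{d\geq 0}\,(E^d/E^{d-1})\otimes_Rk(p)
$$
is a graded $k(p)$-algebra generated by the finite dimensional space $G_1$. Let $\delta$ be the composite $E\to G_1\to\red G$.

If $a\in E$ satisfies a monic equation of degree $d$ over $R$, then $a^d\in E^{d-1}$, so $\delta(a)=0$. Thus $\delta$ factors through $F=E/(E\cap A)$. In the same way, a monic equation for $z$ over $S$ gives $z^d\in E^{d-1}\otimes_RS$. So $(\delta\otimes 1)(z)$ is nilpotent in
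$$
(\red G)\otimes_RS=(\red G)\otimes_{k(p)}S(p).
$$
This ring is reduced by (\ref{facts}.1). Hence $(\delta\otimes 1)(z)=0$, and the lemma gives $\delta=0$.

Now $G$ is generated by finitely many nilpotent elements, so $G_d=0$ for some $d\geq 1$. By Nakayama's lemma $(E^d)_p=(E^{d-1})_p$. This finite $R_p$-module is therefore an algebra containing $E_p$. Thus $E_p\subset A_p$ and $F_p=0$, a contradiction.

\medskip
{\it The other two closures.} We now know that $B^{\rm n}=A\otimes_RS$. So, for any prime $q\subset S$ over any prime $p\subset R$, there is a natural map
$$
V^*(p)\otimes_{k(p)}k(q)\to V^*(q)
\eqno{(\ref{bc.prop}.1)}
$$
compatible with $\delta^*_p$ and $\delta^*_q$. In particular $A^*\otimes_RS\subset B^*$. If $k(q)$ is geometrically reduced over $k(p)$, then (\ref{bc.prop}.1) is an isomorphism, since $\otimes_{k(p)}k(q)$ commutes with $\red$ by (\ref{facts}.1).

Suppose that $z\in B^*$ has nonzero image in $(A/A^*)\otimes_RS$, and let $F\subset A/A^*$ and $p$ be given by the lemma. The ring $S(p)$ embeds in the product of its localizations $k(q)$ at its finitely many minimal primes, and these fields are geometrically reduced over $k(p)$. Hence
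$$
V^*(p)\otimes_RS\hookrightarrow\textstyle\bigoplus_qV^*(q).
$$
Every $\delta^*_q(z)$ vanishes, so $(\delta^*_p\otimes 1)(z)=0$. By the lemma, $\delta^*_p$ vanishes on $F$.

Being minimal in $\supp F$, the prime $p$ is the annihilator of the class in $F$ of some $a\in A$. Since $pa\subset A^*$, we have $\delta^*_{p'}(a)=0$ for all $p'\not\supset p$. Since $\delta^*_p(a)=0$, (\ref{closures.defn}.1) gives a $t\notin p$ with $\delta^*_{p'}(ta)=0$ for all $p'\supset p$. Therefore $ta\in A^*$. This contradicts the choice of $a$. \qed

\section{Factorization}

The next result is \cite[Thm.~29]{Kol}. The splitting of finite algebras over Henselian rings is also used in \cite[33 and 43]{Kol}. By applying it to one globally defined algebra, we avoid the induction on $Z$ and the extension of morphisms from local schemes.

\begin{thm}\label{factor.thm}
Every topological modification $g:Y\to X$ centered at $Z$ is a finite universal homeomorphism $Y\to X'$ followed by a modification $X'\to X$ centered at $Z$.
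\end{thm}

Proof. Let $j:U:=X\setminus Z\hookrightarrow X$ be the inclusion. As $Y$ has no associated points over $Z$, we have $g_*\o_Y\subset j_*j^*g_*\o_Y$. Set
$$
\cC:=\rho^{-1}(g_*\o_Y),\quad\mbox{where}\quad\rho:j_*\o_U\to j_*j^*g_*\o_Y
$$
is the pull-back of functions. This is a quasi-coherent $\o_X$-algebra whose formation commutes with flat base change (\ref{facts}.3). The kernel of $\rho$ is nilpotent because $g$ is surjective over $U$. Hence $\cC$ is integral over $\o_X$.

We claim that $Y\to\spec_X\cC$ is injective on geometric points. Let $y_1\neq y_2$ be geometric points of $Y$ over the same geometric point $\bar x$ of $X$. We may pull everything back to the strict Henselization at $\bar x$. By (\ref{facts}.4), there is then an idempotent $e$ on $Y$ with $e(y_1)=1$ and $e(y_2)=0$. Since $g$ is still a homeomorphism over $U$, the restriction of $e$ to $g^{-1}(U)$ comes from an idempotent on $U$. That idempotent is a section of $\cC$, and it separates $y_1$ from $y_2$. This proves the claim.

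By (\ref{facts}.3), $\cC$ is the directed union of its coherent subalgebras $\cC_\lambda$. Each $X_\lambda:=\spec_X\cC_\lambda$ is a modification centered at $Z$ through which $g$ factors. The closed subschemes $Y\times_{X_\lambda}Y$ of the Noetherian scheme $Y\times_XY$ decrease with $\lambda$, and their intersection is $Y\times_{\spec_X\cC}Y$. So one of them equals the intersection; let $X'$ be the corresponding $X_\lambda$.

Then $Y\to X'$ is finite and injective on geometric points. It is surjective, since its image is closed and contains the dense open set $U\subset X'$. By (\ref{facts}.2) it is a universal homeomorphism. \qed

\begin{cor}\label{tn.cor}
For pairs, and hence for schemes, TN is equivalent to STN. \qed
\end{cor}

\section{Flat families}

Let $Z\subset X$ be a pair and $j:U:=X\setminus Z\hookrightarrow X$ the inclusion. For each affine open $\spec R\subset X$, apply (\ref{closures.defn}) to $\Gamma:=H^0(\spec R,j_*\o_U)$. By Proposition \ref{bc.prop} for the maps $R\to R_t$, the resulting closures glue to quasi-coherent $\o_X$-algebras
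$$
\cA^{\rm sn}\subset\cA^{\rm wn}\subset\cA^{\rm n}\subset j_*\o_U.
$$

\begin{lem}\label{dict.lem}
The pair $Z\subset X$ satisfies N (resp.\ WN, SN) iff the map from $\o_X$ to $\cA^{\rm n}$ (resp.\ $\cA^{\rm wn}$, $\cA^{\rm sn}$) is an isomorphism. It satisfies TN iff $\cA^{\rm wn}=\cA^{\rm n}$.
\end{lem}

Proof. The modifications are the spectra of the coherent subalgebras $\cC\subset\cA^{\rm n}$, and they are surjective since $U$ is dense. Over $\spec R$, let $C\subset A$ be the sections of $\cC$. By lying over, $\red\bigl(C\otimes_Rk(p)\bigr)$ is a subalgebra of $D(p)$. So the fiber over $p$ has a single geometric point iff $\delta^{\rm wn}_p(C)=0$, by (\ref{facts}.2). The reduced fiber is $\spec k(p)$ iff $\delta^{\rm sn}_p(C)=0$.

Thus the test morphisms for N, WN and SN correspond to the coherent subalgebras of $\cA^{\rm n}$, $\cA^{\rm wn}$ and $\cA^{\rm sn}$, respectively. Each of these three sheaves is the union of its coherent subalgebras (\ref{facts}.3), and all the assertions follow. \qed

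\begin{say}[Proof of Theorem \ref{pair.thm}]
The sheaf $j_*\o_U$ commutes with flat base change, and $j_*\o_U/\o_X$ is supported on $Z$. By Proposition \ref{bc.prop}, the three sheaves of the pair $f^{-1}(Z)\subset Y$ are $f^*\cA^{\rm sn}$, $f^*\cA^{\rm wn}$ and $f^*\cA^{\rm n}$. The conditions of Lemma \ref{dict.lem} are preserved by $f^*$. This settles N, WN, SN and TN, and Corollary \ref{tn.cor} gives STN. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{main.thm}]
By Corollary \ref{tn.cor} we may omit TN. We first make two observations.

\medskip
{\it The generic fibers $Y_\eta$ satisfy ${\mathbf P}$.} They are reduced. An extension of the ground field takes test morphisms to test morphisms, and being an isomorphism or a universal homeomorphism descends along it. (If a geometric fiber is not Noetherian, the condition on associated points in (\ref{main.defn}) is read as the absence of nonzero sections supported over $Z$.)

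\medskip
{\it In cases N, WN and SN, both $X$ and $Y$ are reduced.} In these cases $X$ satisfies SN. Let $\spec R\subset X$ be open, $J\subset R$ the nilradical and $p\subset R$ a non-minimal prime. Pick $t\in p$ outside all minimal primes, and apply Lemma \ref{dict.lem} to the closure of $(t=0)$ in $X$. Here $\Gamma=R_t$, and its nilradical $J_t$ lies in $A^{\rm sn}\cong R$. So $J=tJ$, and $J_p=0$ by Nakayama's lemma. Thus $X$ is reduced at all non-generic points, hence at their generizations. The remaining points are isolated, and they are reduced by definition. By flatness, $\o_Y$ now embeds in the product of the structure sheaves of the generic fibers, so $Y$ is reduced.

\medskip
Let $g:Y'\to Y$ be a test morphism for ${\mathbf P}$ centered at some $W\subset Y$. It is surjective. We will find a pair $Z\subset X$ such that $g$ is also a test morphism centered at $f^{-1}(Z)$. Theorem \ref{pair.thm} then completes the proof.

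In cases N, WN and SN the scheme $Y'$ is reduced because $Y$ is. In case STN we may replace $Y'$ by $\red Y'$. So the associated points of $Y'$ are generic points. They lie over generic points of $Y$, hence over generic points of $X$.

For a generic point $\eta\in X$, the fiber $Y'_\eta$ is a localization of the reduced scheme $Y'$. Therefore $Y'_\eta\to Y_\eta$ is a test morphism centered at the nowhere dense set $W\cap Y_\eta$. By the first observation it is an isomorphism or, in case STN, a universal homeomorphism. Set
$$
\Sigma:=\left\{
\begin{array}{ll}
\supp\bigl(g_*\o_{Y'}/\o_Y\bigr) & \mbox{in cases N, WN, SN,}\\[2pt]
(Y'\times_YY')\setminus(\mbox{diagonal}) & \mbox{in case STN.}
\end{array}\right.
$$
We have just shown that no point of $\Sigma$ maps to a generic point of $X$. As $\Sigma$ has finitely many irreducible components, the closure $Z\subset X$ of its image is nowhere dense. Over $Y\setminus f^{-1}(Z)$ the morphism $g$ is an isomorphism or, in case STN, a universal homeomorphism (\ref{facts}.2). No associated point of $Y'$ lies over $Z$. Thus $g$ is a test morphism centered at $f^{-1}(Z)$, as required. \qed
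\end{say}

\section{Finiteness}

The {\it punctual normalization} of $X$ at $x$ is the integral closure of $\o_{x,X}$ in the ring of functions on $\spec\o_{x,X}\setminus\{x\}$. The proof of \cite[Thm.~19]{Kol} builds a tower of modifications. One can instead bound denominators, as in the simplest case of Faltings's local-global principle \cite{Fal}.

\begin{thm}\label{finite.thm}
Let $Z\subset X$ be a pair such that $Z$ contains no associated point of $X$. Then $\cA^{\rm n}$ is coherent iff the punctual normalization is finite at every $x\in Z$.
\end{thm}

Proof. We may take $X=\spec R$. Set $M:=A/R$, and for $p\in Z$ let $T(p)\subset M_p$ consist of the elements killed by a power of $p$. The punctual normalization at $p$ is the preimage of $T(p)$ in $A_p$. If $M$ is finite, then so is each $T(p)$.

Conversely, let each $T(p)$ be finite. Pick a non-zerodivisor $t$ vanishing on $Z$. Then $M\subset R_t/R$, and the latter is a union of successive extensions of copies of $R/(t)$. So $M$ has only finitely many associated primes, say $r$ of them, and they lie in $Z$. Choose $n$ such that $t^nT(p)=0$ for each of these primes.

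If $0\neq M'\subset M$ and $p$ is a minimal associated prime of $M'$, then $M'_p\subset T(p)$. Hence $t^nM'$ has fewer associated primes than $M'$. It follows that $t^{nr}M=0$, so $A\subset t^{-nr}R$ is finite. \qed

\begin{rem}
In \cite[Thm.~19]{Kol} there is no assumption on associated points. The ``if'' part holds without it. Indeed, let $J\subset R$ be the ideal of sections supported on $Z$; it is nilpotent. If $J$ has a non-maximal associated prime $c$, choose $p\supset c$ with $\dim(R/c)_p=1$. The punctual normalization at $p$ contains a copy of $k(c)$, so it is not finite. Otherwise $J$ is supported at closed points, and dividing by $J$ changes neither $A$ nor the punctual normalizations.

The ``only if'' part does need the assumption. For $R=k[u,v,\epsilon]/(\epsilon^2,v\epsilon)$ and $Z=(v=0)$, the algebra $A=k[u,v]$ is finite over $R$. But the punctual normalization at the origin contains $k(u)\epsilon$.
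\end{rem}

\section{Standard facts}

\begin{say}\label{facts}
Besides basic properties of flatness, integrality and associated primes, we used the following.

(\ref{facts}.1) Over a field, the tensor product of a reduced algebra and a geometrically reduced algebra is reduced. Localizations of geometrically reduced algebras are geometrically reduced. See \cite[IV.4.6]{EGA} or \cite[Tag 034N]{Sta}.

(\ref{facts}.2) A finite morphism is a universal homeomorphism iff it is surjective and injective on geometric points. The latter condition holds iff the diagonal is surjective \cite[Tags 04DF, 01S4]{Sta}. For an algebra $C$, this says that all the elements $c\otimes 1-1\otimes c$ are nilpotent.

(\ref{facts}.3) For an open immersion $j$ of Noetherian schemes, $j_*$ preserves quasi-coherence and commutes with flat base change \cite[II.5.8, III.9.3]{Har}. A quasi-coherent sheaf on a Noetherian scheme is the directed union of its coherent subsheaves \cite[Exrc.~II.5.15]{Har}. Hence a quasi-coherent algebra that is integral over $\o_X$ is the directed union of its coherent subalgebras.

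(\ref{facts}.4) The strict Henselization of a Noetherian local ring is Noetherian and flat over it. A finite algebra over the strict Henselization is a product of local rings \cite[Sec.~I.4]{Mil}. Their residue field extensions are purely inseparable, so each factor has exactly one geometric point over a given geometric closed point.
\end{say}

\end{document}
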